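\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\GCH}{GCH}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Independence of Two-Cardinal Compactness from the GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
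We study compactness and axiomatizability for two-cardinal models under the
GCH. We show that countable compactness can fail in each case left open by the
classical theorems. For $(\aleph_2,\aleph_0)$ this is equiconsistent with an
inaccessible cardinal, and every ideal on $\omega$ occurs as the family of
satisfiable parts of one fixed theory. Relative to a supercompact cardinal, the
GCH is consistent with $L(Q_{\omega+1})$ being neither countably compact nor
recursively axiomatizable. We also answer a question of Friedman and Golshani.
\end{abstract}
\maketitle

\section{Introduction}

Friedman and Golshani \cite{FG} separated the higher Kurepa hypotheses from one
another under the $\GCH$. These hypotheses are test cases for a general problem:
which theories have two-cardinal models of a given type? We show that under the
$\GCH$ the answer need not be determined by the finite parts of a theory, and
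that for single sentences it can be of arbitrarily high Turing degree.

\begin{definition}
Languages are countable and contain a unary predicate $U$. Let $\lambda<\kappa$
be infinite cardinals.

$(a)$ A structure $M$ has type $(\kappa,\lambda)$ if $|M|=\kappa$ and
$|U^M|=\lambda$. We write $\Val(\kappa,\lambda)$ for the set of first order
sentences true in all such structures.

$(b)$ The pair $(\kappa,\lambda)$ is countably compact if a theory has a model
of this type whenever all its finite subsets do.

$(c)$ The Gap-$n$-transfer principle says that the same theories have models of
type $(\lambda^{+n},\lambda)$ for all infinite $\lambda$.

$(d)$ $\KH(\lambda^+,\lambda)$ says that some family of $\lambda^{++}$ subsets
of $\lambda^+$ has at most $\lambda$ traces on each set of size $\lambda$. The
Gap-$1$-Kurepa hypothesis says that this holds for all infinite $\lambda$.
\end{definition}

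The positive results go back to the 1960s (see \cite{Sch}).

\begin{theorem}[Fuhrken, Vaught]\label{old}
Assume $\GCH$. Then $(\kappa,\lambda)$ is countably compact if
$\cf(\lambda)>\omega$, or $\kappa\geq\lambda^{+\omega}$, or
$(\kappa,\lambda)=(\aleph_1,\aleph_0)$.
\end{theorem}

Let $Q_\alpha$ be the quantifier ``there are at least $\aleph_\alpha$''. By
results of Fuhrken and Keisler, the $\GCH$ also makes $L(Q_\alpha)$ countably
compact for all $\alpha>0$, except possibly when $\aleph_\alpha$ is the
successor of a singular cardinal of cofinality $\omega$.

Shelah \cite{Sh} proved that $(\aleph_n,\aleph_0)$ may fail to be countably
compact, first for $n=4$ and then for $n=2$, in models where CH is false. Silver
\cite{Si} and Ben-David and Shelah \cite{BS} obtained failures of transfer with
the $\GCH$, at $(\aleph_2,\aleph_0)$ and $(\aleph_{\omega+1},\aleph_\omega)$
respectively. We know of no earlier failure of two-cardinal compactness or
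axiomatizability under the $\GCH$.

An \emph{ideal} on $\omega$ is here any nonempty family of subsets of $\omega$
closed under subsets and finite unions. It is \emph{principal} if it has the
form $\mathcal P(Y)$. Our results are the following.

\begin{theorem}\label{A}
There is a recursive sequence of sentences $\sigma,\sigma_0,\sigma_1,\dots$ with
the following property. Assume $\GCH$, let $\lambda$ be infinite, let
$\kappa>\lambda$ be inaccessible, and let $\I$ be an ideal on $\omega$. Suppose
that $\lambda=\aleph_0$ or that $\I$ is principal. Then some $\lambda^+$-closed,
$\kappa$-c.c.\ forcing forces:

$(a)$ $\GCH$, $\kappa=\lambda^{++}$ and $\KH(\lambda^+,\lambda)$,

$(b)$ for all $Z\subseteq\omega$, the theory
$\Sigma_Z=\{\sigma\}\cup\{\sigma_k:k\in Z\}$ has a model of type
$(\lambda^{++},\lambda)$ iff $Z\in\I$.
\end{theorem}

\begin{theorem}\label{B}
These two statements have the same consistency strength:

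$(a)$ Some cardinal is inaccessible,

$(b)$ $\GCH$ holds and $(\aleph_2,\aleph_0)$ is not countably compact.
\end{theorem}

\begin{theorem}\label{C}
Let $V$ be the extension of a model of $\GCH$ by $\Col(\omega_1,<\theta)$, where
$\theta$ is supercompact in that model. Let $\lambda$ be any singular cardinal
of cofinality $\omega$ in $V$. Then in a forcing extension of $V$ which
preserves cofinalities and the $\GCH$:

$(a)$ there is a sentence $\varphi$ which has a model of type
$(\lambda^+,\lambda)$, and in all such models a distinguished part
$(N,+,\cdot,<)$ is isomorphic to the natural numbers,

$(b)$ $(\lambda^+,\lambda)$ is not countably compact, and
$\Val(\lambda^+,\lambda)$ is $\Pi^1_1$-hard,

$(c)$ if $\aleph_\alpha=\lambda^+$, then $L(Q_\alpha)$ is neither countably
compact nor recursively axiomatizable.
\end{theorem}

\begin{remark}
Failures of compactness pass to larger finite gaps (Lemma \ref{up}). So Theorems
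\ref{B} and \ref{C} cover every case omitted from Theorem \ref{old}. Whether
some $L(Q_\alpha)$, $\alpha>0$, can fail to be axiomatizable is raised in
\cite[p.~199]{Sch}.
\end{remark}

\begin{remark}
Taking $\I=\mathcal P(Y)$ in Theorem \ref{A}, we can make any given
$Y\subseteq\omega$ recursive in $\Val(\lambda^{++},\lambda)$. Thus the pair
$(\aleph_3,\aleph_1)$ and the logic $L(Q_2,Q_3)$, which are countably compact
under the $\GCH$, need not be axiomatizable. By Theorem \ref{B}, $L(Q_1,Q_2)$
need not even be countably compact. (The compactness theorem under CH quoted in
\cite{SV} needs $\aleph_0$ to be small for the cardinals involved, which
excludes $Q_1$.)
\end{remark}

\begin{remark}
Jensen obtained the Gap-$1$-Kurepa hypothesis with a failure of Gap-$2$-transfer
from a Mahlo cardinal (see \cite{FG,GM}). Question 4.4 of \cite{FG} asks whether
an inaccessible is enough. It is (Lemma \ref{q}).
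\end{remark}

\section{Proof of Theorem \ref{A}}

We decorate Kurepa families with directed graphs, and so obtain infinitely many
independent versions of the Kurepa hypothesis. As in \cite{FG}, we force with
the product of a Levy collapse and of forcings which add the required families.
The other families are excluded by versions of Silver's splitting argument
\cite{Si} and of Kunen's isomorphism of names argument \cite{Ku}.

A \emph{digraph} is a set with an irreflexive relation $\to$, whose pairs are
called arcs. A \emph{homomorphism} is a map which sends arcs to arcs. A set of
vertices is \emph{acyclic} if it contains no directed cycle, and \emph{linear}
if $\to$ is a strict linear order on it. Homomorphic preimages of acyclic sets
are acyclic. Digraphs like those in the next lemma are well known (see
\cite{Bo}).

\begin{lemma}\label{gamma}
There are recursive sequences of integers $1=n_0<n_1<\cdots$ and of digraphs
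$\Gamma_k$ such that $\Gamma_k$ has $n_{k+1}$ vertices, any set of at most
$n_k+2$ of them is acyclic, and $\Gamma_k$ is not covered by $n_k$ acyclic sets.
\end{lemma}

\begin{proof}
Given $n_k$, let $r=n_k+3$ and let $m$ be least with $n_k(r-1)^m<r^m$. The
vertex set of $\Gamma_k$ is $(\mathbb Z/r\mathbb Z)^m$. Put $x\to y$ iff
$y_i=x_i+1$ at the first coordinate $i$ where $x$ and $y$ differ. On a cycle,
the first nonconstant coordinate takes all $r$ values. An acyclic set omits some
value of the first coordinate, so by induction on $m$ it has at most $(r-1)^m$
elements.
\end{proof}

\begin{definition}
Let $D$ be a digraph.

$(a)$ A set $A\subseteq D$ is $k$-safe in $D$ if it is linear and every set of
at most $n_{k+1}$ vertices is covered by $n_k$ acyclic sets, each including $A$.

$(b)$ $D$ is $k$-thin if $\emptyset$ is $k$-safe in $D$.

$(c)$ For $Z\subseteq\omega$, $Z$-safe and $Z$-thin mean $k$-safe and $k$-thin
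for all $k\in Z$.

$(d)$ A $Z$-chain consists of a $Z$-thin digraph $S$ on $\lambda^+$ and
functions $g_\alpha:\lambda^+\to\lambda^+$, $\alpha<\lambda^{++}$, such that:
\begin{itemize}
\item $|\{g_\alpha\res\xi:\alpha<\lambda^{++}\}|\leq\lambda$ for all
$\xi<\lambda^+$,
\item if $\alpha<\beta$, then $g_\alpha(\xi)\to g_\beta(\xi)$ in $S$ for all
large enough $\xi$.
\end{itemize}
\end{definition}

There is no homomorphism from $\Gamma_k$ into a $k$-thin digraph. A digraph with
a $k$-safe subset is $k$-thin. If $A$ is $k$-safe in $D$, then $A\cap u$ is
$k$-safe in $D\res u$. In a linear digraph every subset is $k$-safe.

The functions in a $Z$-chain are distinct, so their graphs witness
$\KH(\lambda^+,\lambda)$. The pointwise product of a $Z$-chain and a $Z'$-chain
is a $(Z\cup Z')$-chain, which is why only ideals can occur in Theorem \ref{A}.

\begin{lemma}\label{sent}
There is a recursive sequence $\sigma,\sigma_0,\sigma_1,\dots$ such that for all
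$\lambda$ and $Z$, the theory $\Sigma_Z$ has a model of type
$(\lambda^{++},\lambda)$ iff there is a $Z$-chain.
\end{lemma}

\begin{proof}
Let $\sigma$ say the following, with function symbols witnessing the injections:
\begin{itemize}
\item $\lhd$ linearly orders the universe, and the predecessors of each point
inject into a set $A$,
\item $(A,\lhd)$ has no last element, and the predecessors in $A$ of each
$a\in A$ inject into $U$,
\item $S$ is a digraph on $A$, and $F(x,a)\in A$ and $E(x,a)\in U$ for $a\in A$,
\item if $E(x,a)=E(y,a)$, then $F(x,a')=F(y,a')$ for all $a'\lhd a$ in $A$,
\item if $x\lhd y$, then $F(x,a)\to F(y,a)$ in $S$ for all large enough $a\in A$.
\end{itemize}
Let $\sigma_k$ say that $S$ is $k$-thin. A $Z$-chain clearly gives a model of
$\Sigma_Z$.

Conversely, in a model of type $(\lambda^{++},\lambda)$ the first two clauses
imply that $A$ has size and cofinality $\lambda^+$, and that the universe has
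cofinality $\lambda^{++}$. Take increasing cofinal sequences
$\langle a_\xi:\xi<\lambda^+\rangle$ in $A$ and
$\langle x_\alpha:\alpha<\lambda^{++}\rangle$ in the universe. After identifying
$A$ with $\lambda^+$, the functions $g_\alpha(\xi)=F(x_\alpha,a_\xi)$ form a
$Z$-chain.
\end{proof}

For the rest of this section assume $\GCH$ and fix $\lambda,\kappa,\I$ as in
Theorem \ref{A}.

\begin{lemma}\label{R}
For each $Y\subseteq\omega$ there is a $Y$-thin digraph $R_Y$ on $\lambda^+$
such that if $|D|\leq\lambda$ and $A$ is $Y$-safe in $D$, then every
homomorphism from $A$ to $R_Y$ extends to $D$.
\end{lemma}

\begin{proof}
Let $R$ be $Y$-thin, let $A$ be $Y$-safe in $D$, and fix a homomorphism from $A$
to $R$. It is injective, as $A$ is linear. Glue $D$ to $R$ along it, obtaining
$R'$. This adds no arc between vertices of $R$.

We check that $R'$ is $k$-thin for $k\in Y$. Let $F\subseteq R'$ have size at
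most $n_{k+1}$. Cover $F\cap R$ by acyclic sets $P_i\subseteq R$, $i<n_k$. Cover
$F\setminus R$ by sets $P'_i\subseteq D\setminus A$, $i<n_k$, such that
$A\cup P'_i$ is acyclic in $D$. A cycle in $P_i\cup P'_i$ cannot lie within
$P'_i$. Each of its maximal stretches in $P'_i$ leads from some $a\in A$ to some
$b\in A$. Since $A\cup P'_i$ is acyclic and $A$ is linear, $a\to b$. Replacing
the stretches by these arcs gives a cycle in $P_i$, which is impossible.

Now start from a digraph with no arcs and glue $\lambda^+$ times, taking unions
at limits. Since $2^\lambda=\lambda^+$, every extension problem can be treated.
\end{proof}

We define a forcing $\KK_Y(D)$ for each $Y$-thin digraph $D$ whose vertices are
ordinals. Unless other arcs are specified, a set of ordinals is a digraph under
$<$. Fix a well-ordering $<^*$ of $H(\lambda^+)$. A \emph{small model} is a
transitive elementary submodel of $(H(\lambda^+),\in,<^*,R_Y)$ of size
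$\lambda$. Any $\lambda$ elements of $H(\lambda^+)$ lie in a small model. If $u$
is a set of ordinals, the \emph{$u$-copy} of a subset of $u$, a digraph on $u$,
or a function on $u\times\xi$ is its image under the increasing bijection from
$u$ to $\otp(u)$.

Apart from a trivial largest condition, $\KK_Y(D)$ consists of the triples
$p=(N,u,f)$ such that:

$(1)$ $N=\langle N_\xi:\xi\leq h\rangle$ is a $\subseteq$-increasing sequence of
small models with $\xi\in N_\xi$, where $h<\lambda^+$ is called the
\emph{height} of $p$,

$(2)$ $u\subseteq D$, $|u|\leq\lambda$ and $f:u\times h\to\lambda^+$,

$(3)$ the $u$-copies of $f$ and $D\res u$ belong to $N_h$.

\noindent Let $(N',u',f')\leq(N,u,f)$ iff $N'$ end-extends $N$,
$u'\supseteq u$, $f'\supseteq f$, and:

$(4)$ for $h\leq\xi<h'$, the map $\alpha\mapsto f'(\alpha,\xi)$ is a
homomorphism from $D\res u$ to $R_Y$,

$(5)$ for $h\leq\xi\leq h'$, the $u$-copy of $f'\res(u\times\xi)$ belongs to
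$N'_\xi$,

$(6)$ the $u'$-copy of $u$ belongs to $N'_{h'}$.

\noindent By $(6)$, later models can compute $u$-copies from $u'$-copies. Hence
the order is transitive.

Suppose a triple satisfies $(1)$ and $(2)$. Suppose also that it satisfies all
requirements for being an extension, except perhaps $(6)$, relative to each of
at most $\lambda$ given conditions. To \emph{cap} it, let $f(\cdot,h)$ be any
homomorphism from $D\res u$ to $R_Y$, and add a small model
$N_{h+1}\supseteq N_h$ containing all the relevant copies. The result is a
condition below all the given ones.

\begin{lemma}\label{basic}
$(a)$ $\KK_Y(D)$ is $\lambda^+$-closed.

$(b)$ Two conditions with the same $N$ are compatible if their functions agree
on their common domain.

$(c)$ If $X$ is $Y$-safe in $D$, then $\KK_Y(D\res X)$ is a complete subforcing
of $\KK_Y(D)$.

$(d)$ For $\nu<\kappa$ there is an order preserving restriction map
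$p\mapsto p|\nu$ from $\KK_Y(\kappa)$ to $\KK_Y(\nu)$ with $p\leq p|\nu$. If
$q\leq p|\nu$ in $\KK_Y(\nu)$, then there is a canonical condition
$p\oplus q\leq p,q$ with $(p\oplus q)|\nu=q$.
\end{lemma}

\begin{proof}
$(a)$ Take the union of a descending sequence of length at most $\lambda$. If
the heights have a maximum, cap it. Otherwise add a top model which includes the
earlier models and contains the new height and all the relevant copies.

$(b)$ Cap the union.

$(c)$ By capping, the conditions $p=(N,u,f)$ for which $N_h$ contains the
$u$-copy of $u\cap X$ are dense. For such $p$,
\[p|X=(N,\ u\cap X,\ f\res((u\cap X)\times h))\]
is a condition and $p\leq p|X$. Moreover $p|X$ extends every member of
$\KK_Y(D\res X)$ which $p$ extends. So it suffices to show that each
$q=(N',u',f')\leq p|X$ in $\KK_Y(D\res X)$ is compatible with $p$.

Extend $f\cup f'$ to $f''$ on $(u\cup u')\times h'$ as follows. For
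$h\leq\xi<h'$, the map $f'(\cdot,\xi)$ is a homomorphism on $u\cap X$. By Lemma
\ref{R} it extends to $D\res u$. Use the extension whose $u$-copy is
$<^*$-least. For $h\leq\xi\leq h'$, the $u$-copy of $f''\res(u\times\xi)$ is
then definable from $\xi$, parameters in $N_h$, and the $(u\cap X)$-copy of
$f'\res((u\cap X)\times\xi)$. So it belongs to $N'_\xi$. Thus
\[p\oplus q=(N',u\cup u',f'')\]
satisfies $(4)$ and $(5)$ relative to both $p$ and $q$. Cap it.

$(d)$ Apply the proof of $(c)$ with $X=\nu$. The $u$-copy of $u\cap\nu$ is an
ordinal at most $\otp(u)$, so $p|\nu$ is always defined. Also $u\cup u'$
consists of $u'$ followed by a final segment of $u$. Hence $p\oplus q$ satisfies
$(3)$ and $(6)$ without capping. If $p$ is trivial, let $p\oplus q=q$.
\end{proof}

Let $\J=\{Y\}$ if $\I=\mathcal P(Y)$, and let $\J=\I$ if $\I$ is not principal.
Put
\[\PP=\Col(\lambda^+,<\kappa)\times\prod_{Y\in\J}\KK_Y(\kappa),\]
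with supports of size at most $\lambda$, and let $G$ be $\PP$-generic. The
forcing $\PP$ is $\lambda^+$-closed and has size $\kappa$. By Lemma
\ref{basic}$(b)$ and the $\Delta$-system lemma, $\PP$ is $\kappa$-c.c., and
finite products of the $\KK_Y(\kappa)$ are $\lambda^{++}$-c.c. Therefore $V[G]$
satisfies $\GCH$ and $\kappa=\lambda^{++}$, and it has no new
$\lambda$-sequences of ordinals.

\begin{lemma}\label{pos}
In $V[G]$ there is a $Z$-chain for every $Z\in\I$.
\end{lemma}

\begin{proof}
Take $Y\in\J$ with $Z\subseteq Y$. By capping and closure, the coordinate $Y$
adds a sequence $\langle N_\xi:\xi<\lambda^+\rangle$ and total functions
$f_\alpha:\lambda^+\to\lambda^+$, $\alpha<\kappa$. By $(4)$, if $\alpha<\beta$
then eventually $f_\alpha(\xi)\to f_\beta(\xi)$ in $R_Y$. By $(5)$, for each
$\alpha$ there is $h_\alpha<\lambda^+$ with $f_\alpha\res\xi\in N_\xi$ for all
$\xi\geq h_\alpha$. Keep $\kappa$ many $\alpha$ with the same $h_\alpha$.
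\end{proof}

To show that there are no other chains, we first locate the branches of small
trees. For $\nu<\kappa$ and finite $a\subseteq\J$, let $\PP_{\nu,a}$ consist of
the conditions whose collapse coordinate is in $\Col(\lambda^+,<\nu)$ and whose
coordinates $Y\notin a$ are in $\KK_Y(\nu)$. Let $\pi_a:\PP\to\PP_{\nu,a}$ be
the restriction map.

If $q\leq\pi_a(p)$ in $\PP_{\nu,a}$, define $p\oplus q$ coordinatewise. It is
the union on the collapse coordinate, $q(Y)$ for $Y\in a$, and
$p(Y)\oplus q(Y)$ for $Y\notin a$. Then $p\oplus q\leq p,q$ and
$\pi_a(p\oplus q)=q$. In particular $\PP_{\nu,a}$ is a complete subforcing of
$\PP$. Let $G_{\nu,a}=G\cap\PP_{\nu,a}$.

\begin{lemma}\label{branch}
Let $\langle T_\xi:\xi<\lambda^+\rangle\in V[G_{\nu,\emptyset}]$ be the levels
of a subtree of ${}^{<\lambda^+}\lambda^+$, each of size at most $\lambda$.
Every cofinal branch of this tree in $V[G]$ belongs to $V[G_{\nu,a}]$ for some
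finite $a\subseteq\J$.
\end{lemma}

\begin{proof}
{\bf Case 1.} $\I$ is principal.

Then $V[G]$ is a $\lambda^+$-closed extension of $V[G_{\nu,\J}]$. By Silver's
lemma, $\lambda^+$-closed forcing adds no cofinal branch to a tree of height
$\lambda^+$ with levels of size at most $\lambda$.

{\bf Case 2.} $\I$ is not principal, so $\lambda=\omega$.

Fix a $\PP_{\nu,\emptyset}$-name for the tree, and suppose $p$ forces that
$\dot g$ is a counterexample.

For every $q\leq p$ and finite $a$ there are $q_0,q_1\leq q$ with
$\pi_a(q_0)=\pi_a(q_1)$ which decide some $\dot g(\xi)$ differently. Otherwise,
using $\oplus$, extensions of $q$ with compatible restrictions would never
disagree about $\dot g$. Then $q$ would force that $\dot g$ can be read off from
the extensions of $q$ whose restrictions lie in $G_{\nu,a}$.

We construct finite sets $a_0\subseteq a_1\subseteq\cdots$ and conditions
$p_s\leq p$, $s\in{}^{<\omega}2$, descending along branches, such that:
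\begin{itemize}
\item[(i)] if $s,t\in{}^n2$, $j<n$ and $s\res j=t\res j$, then
$\pi_{a_j}(p_s)=\pi_{a_j}(p_t)$,
\item[(ii)] $p_{s0}$ and $p_{s1}$ decide some $\dot g(\xi_s)$ differently,
\item[(iii)] each $Y$ in the support of some $p_s$ lies in some $a_j$, and the
height at $Y$ increases at every later step.
\end{itemize}
By (i) with $j=0$, all conditions on one level have the same image under
$\pi_\emptyset$.

Given level $n$, choose $a_n$ by bookkeeping, and provisionally let
$p_{s0}=p_{s1}=p_s$. Now visit each $s\in{}^n2$ in turn. Extend the current
common value of $p_{s0}$ and $p_{s1}$ so as to raise all its heights. Split the
result into $q_0,q_1$ as above with $a=a_n$, and let these be the new
$p_{s0},p_{s1}$. For every other $t\in{}^{n+1}2$, let $j(t)$ be the length of
the longest common initial segment of $s$ and $t$, and replace $p_t$ by
$p_t\oplus\pi_{a_{j(t)}}(q_0)$. Put $j(s0)=j(s1)=n$.

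This preserves (i). All the new conditions have the same image under
$\pi_\emptyset$. Suppose $i\leq n$, $t\res i=t'\res i$ and $Y\in a_i$. If
$j(t),j(t')\geq i$, both new conditions have the value $q_0(Y)$ at $Y$.
Otherwise $j(t)=j(t')$, and the same operation was applied to the same value.
The two successors of an unvisited node also remain equal. This completes the
construction.

If $Y\in a_j$, the sequence $\langle p_{z\res n}(Y):n<\omega\rangle$, for
$z\in{}^\omega2$, depends only on $z\res j$. So only finitely many sequences
occur at $Y$, and they have the same restrictions to $\nu$. If they are
nontrivial, form their lower bounds as in Lemma \ref{basic}$(a)$, using
\emph{one} top model for all of them. On the collapse coordinate take unions. We
obtain lower bounds $p_z$, $z\in{}^\omega2$, such that $r=\pi_\emptyset(p_z)$
does not depend on $z$.

Take $\delta<\omega_1$ above all the $\xi_s$. Let $r'\leq r$ in
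$\PP_{\nu,\emptyset}$ decide the countable set $T_\delta$. For each $z$, some
extension of $p_z\oplus r'$ forces $\dot g\res\delta$ to be a particular member
of this set. By (ii), different $z$ give different members, a contradiction.
\end{proof}

\begin{lemma}\label{neg}
In $V[G]$ there is no $Z$-chain for $Z\notin\I$.
\end{lemma}

\begin{proof}
Suppose $p^*$ forces that $\dot S$ and
$\langle\dot g_\alpha:\alpha<\kappa\rangle$ form a $Z$-chain. By the
$\kappa$-c.c., we may fix $\nu$ such that $p^*\in\PP_{\nu,\emptyset}$, and such
that $\dot S$ and the tree of initial segments of the $\dot g_\alpha$ are given
by $\PP_{\nu,\emptyset}$-names.

By Lemma \ref{branch}, choose $p_\alpha\leq p^*$, a finite $a_\alpha$, and a
nice $\PP_{\nu,a_\alpha}$-name $\tau_\alpha$ for a subset of
$\lambda^+\times\lambda^+$, with $p_\alpha\Vdash\dot g_\alpha=\tau_\alpha$. We
repeatedly pass to sets of $\kappa$ many indices. First arrange that
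$a_\alpha=a$ is constant. Since $\bigcup a\in\I$, we can fix
$l\in Z\setminus\bigcup a$.

Let $\QQ(D)$ be defined like $\PP_{\nu,a}$, with $\KK_Y(D)$ in place of
$\KK_Y(\kappa)$ for $Y\in a$. The forcing $\QQ(\kappa)=\PP_{\nu,a}$ is
$\mu$-c.c.\ for some $\mu$ with $\max\{\nu,\lambda^+\}<\mu<\kappa$. So there is
$X_\alpha\subseteq\kappa$ of size at most $\mu$ which includes $\nu$ and all the
sets $u$ occurring in $p_\alpha$ and $\tau_\alpha$. As $\kappa$ is inaccessible,
the $\Delta$-system lemma and a count of isomorphism types give $\alpha<\beta$
such that:
\begin{itemize}
\item $X_\alpha=X\cup W_\alpha$ and $X_\beta=X\cup W_\beta$, where
$\nu\subseteq X$ and $X<W_\alpha<W_\beta$,
\item there is an order isomorphism from $X_\alpha$ to $X_\beta$, and it takes
$\tau_\alpha$ to $\tau_\beta$ and each $p_\alpha(Y)$ to $p_\beta(Y)$,
\item the collapse coordinates of $p_\alpha$ and $p_\beta$ are compatible and
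have the same restriction to $\nu$.
\end{itemize}

The coordinatewise union of $p_\alpha$ and $p_\beta$ is a condition below both.
Indeed, the copies required by $(3)$ and $(6)$ arise from those for $p_\alpha$
by repeating a final segment. Let $q$ be the image of this union under $\pi_a$.
The union forces:

\smallskip
$(*)$ $\dot S$ is $l$-thin, $\tau_\alpha$ and $\tau_\beta$ are functions on
$\lambda^+$, and eventually $\tau_\alpha(\xi)\to\tau_\beta(\xi)$ in $\dot S$.
\smallskip

\noindent This statement is absolute and involves only
$\QQ(X_\alpha\cup X_\beta)$-names. So $q$ forces it in $\QQ(\kappa)$, and hence
in the complete subforcing $\QQ(X_\alpha\cup X_\beta)$.

We now arrange copies of $W_\alpha$ in the pattern $\Gamma_l$. Choose successive
blocks of ordinals $W^v$, $v\in\Gamma_l$, above $X$, each of the order type of
$W_\alpha$. Let $D$ be the digraph on $X\cup\bigcup_vW^v$ with these arcs:
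\begin{itemize}
\item those of $<$ within $X$ and within each block,
\item all arcs from $X$ to the blocks,
\item all arcs from $W^v$ to $W^w$, whenever $v\to w$ in $\Gamma_l$.
\end{itemize}

\begin{claim}
If $v\to w$ and $k\neq l$, then $A_{vw}=X\cup W^v\cup W^w$ is $k$-safe in $D$.
\end{claim}

\begin{proof}
A cycle in $D$ avoids $X$ and does not lie in one block, so it induces a cycle
in $\Gamma_l$. Thus any set meeting at most $n_l+2$ blocks is acyclic. In
particular $A_{vw}$ is linear. If $l<k$, the sets $A_{vw}\cup W^z$,
$z\in\Gamma_l$, are acyclic and cover $D$, and there are at most
$n_{l+1}\leq n_k$ of them. If $l>k$ and $|F|\leq n_{k+1}\leq n_l$, then
$A_{vw}\cup F$ is itself acyclic.
\end{proof}

No member of $a$ contains $l$. So $\QQ(D)$ is defined, and by Lemma
\ref{basic}$(c)$ each $\QQ(D\res A_{vw})$ is a complete subforcing of it. The
digraph isomorphism from $X_\alpha\cup X_\beta$ to $D\res A_{vw}$ induces an
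isomorphism from $\QQ(X_\alpha\cup X_\beta)$ to $\QQ(D\res A_{vw})$. This is so
even if $W^w$ precedes $W^v$ in the ordinals. In that case the copies in $(3)$,
$(5)$ and $(6)$ change by an interchange of two intervals, which does not affect
membership in the small models concerned.

Let $q^*\in\QQ(D)$ be the union of the images of $\pi_a(p_\alpha)$ on the sets
$X\cup W^v$. It is a condition, since we again only repeat a final segment
finitely many times. For each arc $v\to w$ it extends the image of $q$ in
$\QQ(D\res A_{vw})$.

Force with $\QQ(D)$ below $q^*$. Let $S$ be the value of $\dot S$, and let $g^v$
be the value of the image of $\tau_\alpha$ on $X\cup W^v$. By $(*)$, $S$ is
$l$-thin, and for each arc $v\to w$ we have $g^v(\xi)\to g^w(\xi)$ for all large
$\xi$. There are only finitely many arcs. So for large $\xi$, the map
$v\mapsto g^v(\xi)$ is a homomorphism from $\Gamma_l$ into $S$. This contradicts
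Lemma \ref{gamma}.
\end{proof}

Theorem \ref{A} follows from Lemmas \ref{sent}, \ref{pos} and \ref{neg}.

\section{Proof of Theorem \ref{B}}

That Con$(a)$ implies Con$(b)$ is contained in the next lemma.

\begin{lemma}\label{q}
If $L$ has an inaccessible cardinal, then it has a generic extension in which
$\GCH$ and the Gap-$1$-Kurepa hypothesis hold, $(\aleph_2,\aleph_0)$ is not
countably compact, and the Gap-$2$-transfer principle fails.
\end{lemma}

\begin{proof}
Apply Theorem \ref{A} in $L$, with $\lambda=\aleph_0$ and $\I$ the ideal of
finite sets. The theory $\Sigma_\omega$ shows that $(\aleph_2,\aleph_0)$ is not
countably compact. Since $(\aleph_3,\aleph_1)$ is countably compact by Theorem
\ref{old}, Gap-$2$-transfer fails.

We have $\KH(\aleph_1,\aleph_0)$ by Theorem \ref{A}$(a)$. By
\cite[Lemma 3.2]{FG}, $\KH(\mu^+,\mu)$ holds whenever $V=L[X]$ with
$X\subseteq\mu^+$. Our model is $L[X]$ for some $X\subseteq\omega_2$, so this
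applies to all uncountable $\mu$.
\end{proof}

For the converse we use two facts from Jensen's theory of morasses (see
\cite[Chapter VIII]{De}). Let $\mu$ be regular. If $V=L[X]$ with
$X\subseteq\mu^+$, then there is a $(\mu^+,1)$-morass. If there is such a morass
and $\GCH$ holds, then every theory with a model of some type
$(\lambda^{++},\lambda)$ has one of type $(\mu^{++},\mu)$.

\begin{lemma}
If $\GCH$ holds and $\omega_2$ is not inaccessible in $L$, then
$(\aleph_2,\aleph_0)$ is countably compact.
\end{lemma}

\begin{proof}
Suppose each finite subset of $\Sigma$ has a model of type
$(\aleph_2,\aleph_0)$. Choose $X_0\subseteq\omega_1$ such that $L[X_0]$ contains
all reals and computes $\omega_1$ and $\omega_2$ correctly. Choose
$X\subseteq\omega_2$ coding $X_0$, $\Sigma$ and such models of its finite
subsets.

Then $L[X]$ satisfies $\GCH$. It has an $(\omega_2,1)$-morass, and it inherits
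an $(\omega_1,1)$-morass from $L[X_0]$. So in $L[X]$ the same theories have
models of types $(\aleph_2,\aleph_0)$ and $(\aleph_3,\aleph_1)$. By Theorem
\ref{old}, $\Sigma$ has a model of type $(\aleph_2,\aleph_0)$ in $L[X]$, and
this model has the same type in $V$.
\end{proof}

This proves Theorem \ref{B}. We also record the passage to larger gaps.

\begin{lemma}\label{up}
Let $1\leq m\leq n<\omega$. If $(\lambda^{+n},\lambda)$ is countably compact,
then so is $(\lambda^{+m},\lambda)$. Also $\Val(\lambda^{+m},\lambda)$ is
many-one reducible to $\Val(\lambda^{+n},\lambda)$.
\end{lemma}

\begin{proof}
Add predicates $U=U_0\subseteq\dots\subseteq U_n$, where $U_n$ is the universe.
Say that each $U_{i+1}$ has a linear order in which the predecessors of each
point inject into $U_i$. In a model of type $(\lambda^{+n},\lambda)$ this forces
$|U_i|=\lambda^{+i}$. Now relativize sentences to $U_m$.
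\end{proof}

\section{Proof of Theorem \ref{C}}

Let $V=V_0[g]$, where $V_0$ satisfies $\GCH$, $\theta$ is supercompact in $V_0$,
and $g$ is $\Col(\omega_1,<\theta)$-generic. Then $V$ satisfies $\GCH$. Let
$\kappa=\lambda^+$, and fix an increasing sequence
$\langle\lambda_n:n<\omega\rangle$ of uncountable regular cardinals with limit
$\lambda$.

For each $k<\omega$ we add functions with values in $\{0,\dots,k\}$ which cohere
up to an error of $1$. For a nonstandard $k$, such functions would yield a
subadditive coloring of $\kappa$ which is unbounded on every cofinal set. We
show that the extension has no such coloring. The use of threading forcings and
generic embeddings follows Cummings, Foreman and Magidor \cite{CFM}. For forcing
with subadditive colorings see Lambie-Hanson and Rinot \cite{LR}.

\begin{definition}
$(a)$ A string of length $\gamma<\kappa$ is a function
$t:\gamma\times\omega\times\omega\to\omega$ such that:
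\begin{itemize}
\item $t(\xi,k,n)\leq k$, and for fixed $\xi,k$ equality holds for all large $n$,
\item $|\{\xi:t(\xi,k,n)\neq0\}|\leq\lambda_n$ for all $k,n$.
\end{itemize}

$(b)$ For $h\in{}^\omega\omega$, strings $t,t'$ are $h$-close if
$|t(\xi,k,n)-t'(\xi,k,n)|\leq1$ whenever both values are defined and
$n\geq h(k)$. They are close if they are $h$-close for some $h$.

$(c)$ $t*t'$ is the string which agrees with $t$ where $t$ is defined, and with
$t'$ on the rest of the domain of $t'$.
\end{definition}

Strings of every length exist, since each $\gamma<\kappa$ is an increasing union
of sets of sizes at most $\lambda_n$. The operation $*$ is associative. A string
close to both $t$ and $t'$ is close to $t*t'$.

Let $\SSS$ consist of the sets $s$ of at most $\lambda$ pairwise close strings
which have a member of maximal length. Such a member is called a \emph{top} of
$s$. The order is reverse inclusion. If $t\in s$, $t'$ is a top of $s$ and $w$
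is any string, then $s\cup\{t*t'*w\}$ is a condition. So every member of $s$
extends to an arbitrarily long top of a stronger condition.

\begin{lemma}\label{dist}
$\SSS$ adds no $\lambda$-sequences of ordinals, and it preserves cofinalities
and the $\GCH$.
\end{lemma}

\begin{proof}
Fix $m<\omega$, a condition, and $\lambda_m$ dense open sets. Below this
condition we build a descending sequence $\langle s_i:i\leq\lambda_m\rangle$
with tops $t_i\in s_i$. The $t_i$ will end-extend one another and vanish for
$n<m$.

Setting the values of a string to $0$ for $n<m$ does not change which strings
are close to it. This allows us to start. At a successor step, meet the next
dense set, and then add a top which extends $t_i$ and vanishes for $n<m$. At a
limit $i$, let $t_i=\bigcup_{j<i}t_j$ and $s_i=\bigcup_{j<i}s_j\cup\{t_i\}$.
Then $t_i$ is a string, because $|i|\leq\lambda_n$ for $n\geq m$. A member of
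$s_j$ is close to $t_j$ and no longer than $t_j$, so it is close to $t_i$.

Thus no $\lambda_m$-sequences are added. As $\lambda$ is singular, no
$\lambda$-sequences are added. The rest follows from $|\SSS|=\kappa$.
\end{proof}

Let $G$ be $\SSS$-generic and let $\TT=\bigcup G$. By genericity, every string
which is close to all members of $\TT$ belongs to $\TT$. Hence $\TT$ is closed
under initial segments and under $*$. Also, if $t,t'\in\TT$ have the same
length, then every integer valued function lying pointwise between them is in
$\TT$.

We regard $\TT$ as a forcing under end-extension, and identify a generic filter
with its union, a function of length $\kappa$. For $h\in{}^\omega\omega$, let
$\TT_h$ be the set of pairs of $h$-close members of $\TT$ of equal length,
ordered coordinatewise. Both coordinate maps from $\TT_h$ to $\TT$ are
projections. For instance, if $(t_0,t_1)\in\TT_h$ and $t\in\TT$ extends $t_0$,
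then $(t,t_1*t)\in\TT_h$.

\begin{lemma}\label{closed}
$\SSS*\dot\TT$ and $\SSS*\dot\TT_h$ have $\omega_2$-closed dense subsets of size
$\kappa$. Hence $\TT$ and $\TT_h$ add no $\omega_1$-sequences of ordinals over
$V[G]$.
\end{lemma}

\begin{proof}
For $\TT_h$, use the conditions $(s,(\check t_0,\check t_1))$ in which $t_0,t_1$
are $h$-close tops of $s$. To see that they are dense, first arrange that $s$
decides the pair and contains both strings. Then take a top $t$ of $s$, and add
$t_0*t$ and $t_1*t$.

Given a descending sequence of length at most $\omega_1$, take the unions of the
two chains of tops. They are $h$-close strings, as $\lambda_0\geq\omega_1$. As
in Lemma \ref{dist}, adding them to the union of the first coordinates gives a
lower bound. For $\TT$, use one top instead of two.
\end{proof}

A coloring $\rho:[\kappa]^2\to\omega$ is \emph{subadditive} if for all
$\alpha<\beta<\gamma$,
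\[\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.\]
We treat $\rho$ as symmetric, with $\rho(\alpha,\alpha)=0$. An
\emph{$m$-branch} is a cofinal subset of $\kappa$ on whose pairs $\rho\leq m$. A
\emph{branch} is an $m$-branch for some $m$.

\begin{lemma}\label{sub}
In $V[G]$, every subadditive $\rho:[\kappa]^2\to\omega$ has a branch.
\end{lemma}

\begin{proof}
Fix $\rho=\dot\rho[G]$. We begin with two claims.

\begin{claim}\label{merge}
In any extension where $\cf(\kappa)>\omega$, the union of two branches is a
branch.
\end{claim}

\begin{proof}
Let $b_0,b_1$ be $n$-branches. For $\alpha\in b_0$ let $\alpha'$ be the least
member of $b_1$ above $\alpha$. There is $m\geq n$ such that
$\rho(\alpha,\alpha')\leq m$ for cofinally many $\alpha\in b_0$. Given
$\beta_0\in b_0$ and $\beta_1\in b_1$, take such an $\alpha$ above both. Then
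$\rho(\beta_0,\alpha')\leq m$ and $\rho(\beta_1,\alpha')\leq m$, so
$\rho(\beta_0,\beta_1)\leq m$.
\end{proof}

\begin{claim}
$\TT$ forces that $\rho$ has a branch.
\end{claim}

\begin{proof}
Let $x$ be $\TT$-generic over $V[G]$. Let $j:V_0\to M_0$ witness that $\theta$
is $\chi$-supercompact, for a regular $\chi$ much larger than $\kappa$. Let
$\RR=\Col(\omega_1,[\theta,j(\theta)))$, and let $H$ be $\RR$-generic over
$V[G][x]$.

We use the absorption theorem (see \cite{Cu}): in $M_0[g]$, the product of $\RR$
with a countably closed forcing of size less than $j(\theta)$ is equivalent to
$\RR$. By Lemma \ref{closed}, $M=M_0[g][G][x][H]$ is therefore an $\RR$-generic
extension of $M_0[g]$. So $j$ lifts to $j:V\to M$. By the closure of $M_0$, the
restrictions of $j$ to $\kappa$, to $\SSS$ and to the set of strings belong to
$M$. In $M$ the ordinal $\kappa$ has size and cofinality $\omega_1$.

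Let $\delta=\sup j[\kappa]<j(\kappa)$. Let $\bar t$ be the union of the $j(t)$,
where $t$ is a proper initial segment of $x$. In $M$ this is a union of
$\aleph_1$ strings, so it is a string of length $\delta$. Put
\[\bar s=\{\bar t\}\cup\bigcup_{s\in G}j(s).\]
Given $s\in G$, take an initial segment $t$ of $x$ longer than all members of
$s$. Every member of $j(s)$ is close to $j(t)$ and shorter than it, and hence is
close to $\bar t$. So $\bar s\in j(\SSS)$, and $\bar s$ extends $j(s)$ for all
$s\in G$.

It follows that $\bar s$ forces $j(\dot\rho)$ to be subadditive and to take the
value $\rho(\alpha,\beta)$ at $(j(\alpha),j(\beta))$. By Lemma \ref{dist} in
$M$, some extension of $\bar s$ decides $j(\dot\rho)(j(\alpha),\delta)$ for all
$\alpha<\kappa$, say as $m_\alpha$. Then
$\rho(\alpha,\beta)\leq\max\{m_\alpha,m_\beta\}$. A cofinal set on which
$m_\alpha$ is constant is a branch.

Thus in $V[G][x]$ there is an $\RR$-name $\dot c$ for a branch. As
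$\RR\times\RR$ is countably closed, Claim \ref{merge} gives $m$ and a condition
$(r,r')$ forcing that the union of the two values of $\dot c$ is an $m$-branch.
Let $c$ be the cofinal set of those $\beta$ which some extension of $r$ forces
into $\dot c$. Given $\beta,\beta'\in c$, extend $r'$ to force some
$\gamma>\beta,\beta'$ into $\dot c$. Then
$\rho(\beta,\gamma),\rho(\beta',\gamma)\leq m$, so $\rho(\beta,\beta')\leq m$.
Hence $c$ is a branch in $V[G][x]$.
\end{proof}

Work in $V[G]$, and fix a $\TT$-name $\dot b$ for a branch. For $t\in\TT$ let
$B(t)=\{\beta:t\Vdash\beta\in\dot b\}$. Write $t\sim_m t'$ if $\rho\leq m$ on
all pairs from $B(t)\cup B(t')$.

For each $h$, the forcing $\TT_h$ gives two values of $\dot b$. By Lemma
\ref{closed} and Claim \ref{merge}, some $(w^h_0,w^h_1)\in\TT_h$ forces their
union to be an $m_h$-branch, for some $m_h<\omega$. Therefore:

\smallskip
(I) $t_0\sim_{m_h}t_1$ whenever $(t_0,t_1)\in\TT_h$ extends $(w^h_0,w^h_1)$.
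\smallskip

If $w,w'\in\TT$ have equal length, then $t\mapsto w*t$ is an isomorphism from
the extensions of $w'$ onto the extensions of $w$. So if $x$ is $\TT$-generic,
then so is each $w^h_i*x$. By Claim \ref{merge}, in $V[G][x]$ the set
$\dot b[x]\cup\dot b[w^h_i*x]$ is an $m_{h,i}$-branch for some $m_{h,i}$. There
are only $\aleph_1$ pairs $(h,i)$. By Lemma \ref{closed}, a single $t^*\in\TT$
decides all these integers. Take $t^*$ longer than all the $w^h_i$, and increase
$m_h$ so that $m_h\geq m_{h,0},m_{h,1}$. Then:

\smallskip
(II) $t\sim_{m_h}w^h_i*t$ whenever $t\in\TT$ extends $t^*$ and $i<2$.
\smallskip

Eventual domination on ${}^\omega\omega$ is countably directed. So we can fix
$m$ such that every function is eventually dominated by some $h$ with
$m_h\leq m$. We show that the cofinal set
\[b=\bigcup\{B(t):t\in\TT,\ t\supseteq t^*\}\]
is an $m$-branch.

Let $\beta\in B(t)$ and $\beta'\in B(t')$, where $t,t'$ extend $t^*$. We may
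assume that they have equal length. They are $h'$-close for some $h'$. Choose
$h$ with $m_h\leq m$, and $l\geq1$ with $h(k)\geq h'(k)$ for all $k\geq l$. Then
\[|t(\xi,k,n)-t'(\xi,k,n)|\leq l\quad\text{whenever } n\geq h(k).\]
For $k\geq l$ this holds by closeness, and for $k<l$ because all values are at
most $k$. Define pointwise
\[t_i=\left\lfloor t+\tfrac il(t'-t)\right\rfloor\qquad(i\leq l).\]
These functions lie between $t$ and $t'$, so they belong to $\TT$ and extend
$t^*$. We have $t_0=t$ and $t_l=t'$, and $t_i$ is $h$-close to $t_{i+1}$.

Let $v_0,\dots,v_{3l}$ be the sequence
\[t_0,\ \ w^h_0*t_0,\ \ w^h_1*t_1,\ \ t_1,\ \ w^h_0*t_1,\ \ w^h_1*t_2,\ \ t_2,\
\dots,\ t_l.\]
By (I) and (II), $v_i*w\sim_m v_{i+1}*w$ for all $i<3l$ and all $w\in\TT$. By
extending $w$ once for each $i$, we can arrange that every $B(v_i*w)$ contains
an ordinal $\gamma_i>\beta,\beta'$.

Now $\rho(\beta,\gamma_0)\leq m$, and $\rho(\gamma_i,\gamma_{i+1})\leq m$ for
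all $i<3l$. By induction, the two subadditivity inequalities give
$\rho(\beta,\gamma_i)\leq m$ for all $i$. Since also
$\rho(\beta',\gamma_{3l})\leq m$, we get $\rho(\beta,\beta')\leq m$.
\end{proof}

We turn to the sentence $\varphi$. It says that $(N,+,\cdot,<)$ is the
nonnegative part of a discretely ordered ring, that $N\subseteq U$, and that
$\lhd$ is a linear order of the universe in which the predecessors of each point
inject into $U$. Further, there are functions $c,d$ with values in $U$ and a
function $e$ with values in $N$ such that, with $k,n$ ranging over $N$:

$(\varphi1)$ if $x\neq y$, then $d(x,n)\neq d(y,n)$ for all large $n$,

$(\varphi2)$ $e(x,x,k,n)=k$,

$(\varphi3)$ if $x\lhd y$, then for each $k$, for all large $n$ and all
$z\unlhd x$,
\[|e(x,z,k,n)-e(y,z,k,n)|\leq1,\]

$(\varphi4)$ if $x\lhd y$ and $e(y,x,k,n)\neq0$, then $c(x,k,n)\neq c(y,k,n)$.

\begin{lemma}
In $V[G]$, $\varphi$ has a model of type $(\kappa,\lambda)$, and $N$ is standard
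in every such model.
\end{lemma}

\begin{proof}
For the first assertion take the universe $\kappa$, with $U=\lambda$ and
$N=\omega$. Choose distinct $y_\beta\in{}^\omega\lambda$ for $\beta<\kappa$, and
let $d(\beta,n)$ code $y_\beta\res n$. Choose $t_\beta\in\TT$ of length
$\beta+1$. Let $e(\beta,\xi,k,n)=t_\beta(\xi,k,n)$ for $\xi<\beta$, and let
$e(\beta,\beta,k,n)=k$. For each $k$ this changes $t_\beta$ at only finitely
many $n$, so $(\varphi3)$ holds. Finally choose $c(\beta,k,n)<\lambda$ by
recursion on $\beta$. Clause $(\varphi4)$ forbids at most $\lambda_n$ values at
each step.

Now consider any model of $\varphi$ of type $(\kappa,\lambda)$. We first show
that $N$ has cofinality $\omega$. Otherwise let $\langle a_i:i<\mu\rangle$ be
increasing and cofinal in $N$, where $\omega<\mu<\lambda$ is regular. Write
$U=\bigcup_{m<\omega}U_m$ with $|U_m|\leq\lambda_m$. For each $x$ there is $m$
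such that $d(x,a_i)\in U_m$ for cofinally many $i$. By $(\varphi1)$, the
resulting partial function from $\mu$ to $U_m$ determines $x$. By the $\GCH$
there are only $\lambda$ such partial functions, a contradiction.

So let $\langle a_i:i<\omega\rangle$ be increasing and cofinal in $N$. The
universe has cofinality $\kappa$, so there is a $\lhd$-increasing sequence
$\langle x_\alpha:\alpha<\kappa\rangle$. Suppose $K\in N$ is nonstandard. For
$\alpha<\beta$, let $\rho(\alpha,\beta)$ be the least $i$ for which there is a
\emph{standard} $l$ with
\[|e(x_\alpha,z,K,n)-e(x_\beta,z,K,n)|\leq l
\quad\text{for all } z\unlhd x_\alpha \text{ and } n\geq a_i.\]
This is defined by $(\varphi3)$. It is subadditive by the triangle inequality,
as a sum of two standard numbers is standard.

By Lemma \ref{sub}, $\rho$ has an $m$-branch $b$ for some $m$. For
$\alpha<\beta$ in $b$, clause $(\varphi2)$ shows that
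$e(x_\beta,x_\alpha,K,a_m)$ is at a standard distance from $K$, so it is not
$0$. By $(\varphi4)$, the map $\alpha\mapsto c(x_\alpha,K,a_m)$ is an injection
from $b$ into $U$. This is impossible, since $|b|=\kappa$.
\end{proof}

This proves part $(a)$ of Theorem \ref{C}. Add to $\varphi$ the sentences saying
that a new constant lies in $N$ and exceeds $0,1,2,\dots$. The resulting theory
shows that $(\kappa,\lambda)$ is not countably compact. A $\Pi^1_1$ sentence
$\forall P\,\psi(P)$ of arithmetic is true iff $\varphi\to\psi^N(P)$ belongs to
$\Val(\kappa,\lambda)$, where $P$ is a new predicate. This gives $(b)$. Finally,
if $\aleph_\alpha=\kappa$, the models of
\[\varphi\wedge Q_\alpha x\,(x=x)\wedge\neg Q_\alpha x\,U(x)\]
are exactly the models of $\varphi$ of type $(\kappa,\lambda)$. So the same two
arguments give $(c)$.

\section{Open problems}

Under the $\GCH$, $\Val(\kappa,\lambda)$ is recursively enumerable if the gap is
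infinite, or if $\kappa=\lambda^+$ with $\lambda$ regular (see \cite{Sch}).
Theorems \ref{A} and \ref{C}, with Lemma \ref{up}, show that this can fail in
all other cases but one.

\begin{question}
Does the $\GCH$ imply that $\Val(\lambda^+,\lambda)$ is recursively enumerable
when $\lambda$ is singular of uncountable cofinality?
\end{question}

Our forcings treat one cardinal $\lambda$ at a time.

\begin{question}
Is there a single model of $\GCH$ in which the only countably compact pairs are
those of Theorem \ref{old}?
\end{question}

By a theorem of Jensen, $\GCH+\square_\lambda$ implies that the same theories
have models of types $(\lambda^+,\lambda)$ and $(\aleph_1,\aleph_0)$. So
$\square_\lambda$ fails in the model of Theorem \ref{C}, and large cardinals are
needed there.

\begin{question}
What is the consistency strength of $\GCH$ together with the failure of
countable compactness for $L(Q_{\omega+1})$?
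\end{question}

\end{document}
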